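\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Mat}{\operatorname{\mathbb{M}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ee}{\operatorname{E}}
\newcommand{\Ef}{\operatorname{F}}
\newcommand{\Pe}{\operatorname{P}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Es}{\mathcal{S}}
\newcommand{\Ge}{\mathbf{G}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{An elementary proof of the generation theorem for the general linear
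groupoid of a Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Preusser showed that the general linear groupoid of the Leavitt path algebra of
a finite graph or hypergraph is generated by elementary matrices, generalised
permutation matrices and block-diagonal matrices built from the defining
generators. We give a short proof that uses only the defining relations and
finite-dimensional linear algebra. A variant of the argument proves his theorem
on free products over a finite product of skew fields. Neither proof relies on
Bergman's theorems on coproducts of rings.
\end{abstract}

\section{Introduction}

The Leavitt path algebra $L(E)$ of a directed graph $E$ goes back to Abrams and
Aranda Pino \cite{AA} and to Ara, Moreno and Pardo \cite{AMP}. For finite $E$
it is obtained from the path algebra by inverting, at each vertex that is not a
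sink, the row of edges leaving that vertex. Inverting rectangular matrices in
place of rows leads to the Leavitt path algebras of hypergraphs \cite{Pr1},
which include all Leavitt algebras $L(m,n)$ and the group algebras of free
groups. The standard reference for the graph case is \cite{AAS}.

The invertible rectangular matrices over such an algebra $L$, with rows and
columns labelled by vertices, form the general linear groupoid $\Ge(L)$.
Preusser \cite[Theorems 4.13 and 5.10]{Pr2} found generators for $\Ge(L)$, and
hence for all groups $\GL_n(L)$. He writes a matrix ring over $L$ as a free
product using \cite{B2}, and obtains generators over the free product from
Bergman's theorem on maps between standard modules \cite[Theorem 2.3]{B1}. He
then carries these to $L$ by a Morita functor and rewrites them family by
family. Shortly before, Khanh and Thanh \cite{KT} had treated $L(1,d)$ using
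pure infinite simplicity and a computation of $K_1$.

In this paper we prove Preusser's theorems directly, for all finite graphs and
hypergraphs and over every field. The proof rests on two lemmas. The first
builds the module $\bigoplus_i v_iL$ as a union of finite-dimensional spaces
$M_0\subset M_1\subset\cdots$, each obtained from the previous one by attaching
one row of new vectors, as one attaches a leaf to a tree. The second removes
the last leaf: a few column operations move the columns of an invertible matrix
from $M_n$ into $M_{n-1}$. When $M_0$ is reached, the matrix is scalar. No free
products, Morita equivalences, normal forms or results on projective modules
are needed.

The statements proved here are due to Preusser, and the method has several
ancestors. Reducing a map by induction along an ordered basis is the strategy
of Bergman \cite{B1}. For group algebras of free groups, generation by
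elementary and diagonal matrices is a theorem of Cohn \cite{Co}; reduction
arguments for these algebras that use a tree are due to Hog-Angeloni \cite{HA}
and were extended by Avramidi and Delzant \cite{AD}. Comparing two bases inside
one finite object is modelled on Higman's common expansions \cite{Hi} and
Stallings' use of finite graphs \cite{St}. The description of modules as vector
spaces with linear isomorphisms is well known, see for example \cite{KO}, and
modules have been built by successive adjunctions in the setting of
representation graphs \cite{HPS,Kh}.

The remaining sections have the following content.

In Section 2, we fix notation and record two kinds of column operation.

In Section 3, we prove the two lemmas and deduce the theorem for hypergraphs
(Theorem~\ref{thm:hyper}).

In Section 4, we read off the theorem for graphs (Theorem~\ref{thm:graph}) and
its consequence for general linear groups.

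In Section 5, which the earlier sections do not use, we adapt the two lemmas to
free products. This gives a self-contained proof of \cite[Theorem 3.5]{Pr2} as
well.

\section{Linear algebra over rings with orthogonal idempotents}

Rings have an identity and act on modules from the right. We fix a ring $R$ and
a finite set $\I$ of orthogonal idempotents of $R$ with sum $1$. The
terminology for matrices follows \cite{Pr2}.

\subsection{The general linear groupoid}

\begin{definition}
Put $\Es=\bigcup_{n\geq1}\I^n$. For $\sigma,\tau\in\Es$, let
$\Mat_{\sigma\times\tau}(R)$ consist of the matrices $A$ with
$A_{ij}\in\sigma_iR\tau_j$, and let $I_\sigma=\diag(\sigma_1,\sigma_2,\dots)$.
We write $A\in\GL_{\sigma\times\tau}(R)$ if moreover $AB=I_\sigma$ and
$BA=I_\tau$ for some $B\in\Mat_{\tau\times\sigma}(R)$. These matrices are the
morphisms of the \emph{general linear groupoid} $\Ge(R)$, whose set of objects
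is $\Es$. We abbreviate $\GL_{\sigma\times\sigma}(R)$ to $\GL_\sigma(R)$.
\end{definition}

\begin{definition}
The group $\Ee_\sigma(R)$ is generated by the \emph{elementary matrices}, that
is, the members of $\Mat_{\sigma\times\sigma}(R)$ that differ from $I_\sigma$
in one off-diagonal entry. If $R$ is an algebra over a field $K$, then
$\Pe_{\sigma\times\tau}(K)$ is the set of \emph{generalised permutation
matrices} $(\delta_{j,\pi(i)}k_i\sigma_i)_{ij}$, where $k_i\in K^\times$ and
$\pi$ is a permutation with $\sigma_i=\tau_{\pi(i)}$ for all $i$.
\end{definition}

\subsection{Rows and pseudo-bases}

\begin{definition}
Let $M$ be an $R$-module. A \emph{row of signature $\tau\in\I^n$} is a tuple
$b=(b_1,\dots,b_n)$ with $b_i\in M\tau_i$; the empty row is allowed. It is a
\emph{pseudo-basis} of $M$ if the map $\xi\mapsto b\xi$ from the module of
columns $R^\tau=\bigoplus_i\tau_iR$ to $M$ is bijective.
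\end{definition}

We write $b\subseteq V$ if all entries of $b$ lie in $V$, and $V[\tau]$ for the
set of such rows of signature $\tau$. The submodule generated by the entries is
$bR$, and $(c,d)$ is the concatenation of two rows. The columns of $I_\sigma$
form the \emph{standard} pseudo-basis $\e$ of $R^\sigma$. Multiplying a
pseudo-basis by a matrix in $\Ge(R)$ gives a pseudo-basis.

\begin{lemma}\label{lem:moves}
Let $b$ and $b'$ be nonempty rows in $M$.
\begin{enumerate}[(i)]
\item If $b=(c,d)$ and $b'=(c,d')$ have the same signature and
$d'-d\subseteq cR$, then $b'=bT$ for a product $T$ of elementary matrices.
\item If $R$ is an algebra over a field $K$ and $b,b'$ are $K$-bases of the
same space $V$, then $b'=bT$ for a product $T$ of elementary and generalised
permutation matrices.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), take $T$ of the form
$\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$. In (ii), for each
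$v\in\I$ the entries of $b$ in $Mv$ form a basis of $Vv$, and so do those of
$b'$. Sort the entries by $v$ and apply Gaussian elimination to each block.
\end{proof}

\begin{remark}\label{rem:reduce}
Given a subgroupoid $\He$ of $\Ge(R)$ containing all $I_\sigma$, write
$b\sim b'$ if $b'=bT$ for some $T\in\He$. To prove $\He=\Ge(R)$, it suffices to
show that $b\sim\e$ for every pseudo-basis $b$ of every $R^\sigma$. Indeed, if
$A\in\GL_{\sigma\times\tau}(R)$, then $\e A$ is a pseudo-basis, and $\e AT=\e$
forces $A=T^{-1}$.
\end{remark}

\section{The general linear groupoid of a hypergraph algebra}

Let $K$ be any field.

\subsection{Definitions}

\begin{definition}
A \emph{finite hypergraph} $H$ consists of finite sets $H^0$ of vertices and
$H^1$ of hyperedges, and two nonempty finite tuples of vertices $s(h)$ and
$r(h)$ for each $h\in H^1$. Let $X$ be the disjoint union of $H^1$ and a copy
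$\{h^*\mid h\in H^1\}$, and put $h^{**}=h$, $s(h^*)=r(h)$ and $r(h^*)=s(h)$.
The \emph{Leavitt path algebra} $L=L(H)$ is the $K$-algebra generated by the
vertices and by the entries of a matrix $x=(x_{ij})$ for each $x\in X$. The
relations say that the vertices are orthogonal idempotents with sum $1$ and
that
\[
x\in\Mat_{s(x)\times r(x)}(L),\qquad xx^*=I_{s(x)}\qquad(x\in X).
\]
\end{definition}

This is \cite[Definition 5.3]{Pr2} in matrix form. We take $\I=H^0$.

\begin{definition}
Let $\Ef_{\sigma\times\tau}(L)$ be the set of block-diagonal matrices in
$\GL_{\sigma\times\tau}(L)$ in which every block is a matrix $x\in X$ or a
$1\times1$ matrix $(v)$ with $v\in H^0$.
\end{definition}

In this section, $\sim$ refers to the subgroupoid generated by all
$\Ee_\sigma(L)$, $\Ef_{\sigma\times\tau}(L)$ and $\Pe_{\sigma\times\tau}(K)$.
A \emph{subspace} of an $L$-module $M$ always means a $K$-subspace $V$ with
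$V=\bigoplus_vVv$. An example is the $K$-span $\spn b$ of the entries of a row
$b$. Bases of finite-dimensional subspaces are always chosen to be rows. A
\emph{step} is a pair $(u,y)$ with $y\in X$ and $u\in M[s(y)]$. It
\emph{starts} at the row $u$ and \emph{ends} at the row $uy$.

\subsection{A filtration of $L^\sigma$}

\begin{lemma}\label{lem:filt}
The module $M=L^\sigma$ is the union of a finite or infinite chain of subspaces
$M_0\subset M_1\subset\cdots$ with the following properties, where the
\emph{level} of a step $(u,y)$ is the least $n$ such that $u,uy\subseteq M_n$.
\begin{enumerate}[(i)]
\item The row $\e$ is a basis of $M_0$. For $n\geq1$ there is a step
$(a_n,x_n)$ such that $a_n\subseteq M_{n-1}$ and $z_n=a_nx_n$ is a basis of
$M_n$ modulo $M_{n-1}$.
\item Every step $(u,y)$ with $u\neq0$ has level $n\geq1$, and for some
$k\in K^\times$ we have, modulo $M_{n-1}$,
\[
y=x_n,\ \ (u,uy)\equiv(0,kz_n)\qquad\text{or}\qquad
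y=x_n^*,\ \ (u,uy)\equiv(kz_n,0).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the defining relations, an $L$-module is the same as a vector space
$M=\bigoplus_vMv$ with linear maps $M[s(y)]\to M[r(y)]$ $(y\in X)$ such that
the maps for $y$ and $y^*$ are mutually inverse. We construct such a space and
then identify it with $L^\sigma$.

Let $M_0$ have as basis a row $\e$ of signature $\sigma$. Along with the chain
we build a linearly independent set $D_y$ of rows of signature $s(y)$ for each
$y\in X$; at first these sets are empty. Given $M_{n-1}$, stop if every $D_y$
spans $M_{n-1}[s(y)]$. Otherwise choose $x_n\in X$ and a row
$a_n\in M_j[s(x_n)]$ outside the span of $D_{x_n}$, with $j<n$ as small as
possible. Form $M_n$ by adjoining a row $z_n$ of new basis vectors of signature
$r(x_n)$. Put $a_n$ into $D_{x_n}$ and $z_n$ into $D_{x_n^*}$. Both sets remain
independent.

Let $M=\bigcup_nM_n$. Since $X$ is finite and $M_j$ is finite-dimensional, only
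finitely many $a_n$ lie in a given $M_j$. By the minimal choice of $j$, each
$D_y$ therefore ends up as a basis of $M[s(y)]$. So the rules $a_nx_n=z_n$ and
$z_nx_n^*=a_n$ make $M$ an $L$-module, which is generated by $\e$.

Define a linear map $\psi:M\to L^\sigma$ by sending $\e$ to the standard
pseudo-basis and putting $\psi(z_n)=\psi(a_n)x_n$ recursively. It commutes with
the vertices, and $\psi(uy)=\psi(u)y$ holds for all $u\in D_y$. Thus $\psi$ is
$L$-linear, and it is a left inverse of the surjection $L^\sigma\to M$,
$\xi\mapsto\e\xi$. Hence $M\cong L^\sigma$, and (i) holds.

For (ii), expand $u$ in the basis $D_y$. This writes the pair $(u,uy)$ as a
linear combination of pairs $(a_m,z_m)$ with $x_m=y$ and pairs $(z_m,a_m)$ with
$x_m=y^*$. If $n$ is the largest index that occurs, then all these rows except
$z_n$ lie in $M_{n-1}$. So the level is $n$ and the congruence holds.
\end{proof}

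In particular, the vertices are nonzero in $L$, so the entries of any
pseudo-basis are linearly independent over $K$.

\subsection{A generating set for $\Ge(L(H))$}

We fix $M=L^\sigma$ and a chain as in Lemma~\ref{lem:filt}.

\begin{definition}
A subspace $V\subseteq M$ is \emph{$n$-closed} if every step of level at most
$n$ that starts in $V$ ends in $V$. We write $\spn b_n$ for the smallest
$n$-closed subspace containing the row $b$.
\end{definition}

Both $M_n$ and $bL$ are $n$-closed. Hence $\spn b_n\subseteq bL$, and
Lemma~\ref{lem:filt} gives $\spn\e_n=M_n$ and $\spn b_0=\spn b$.

\begin{lemma}\label{lem:descent}
Let $b$ be a pseudo-basis of $M$ with $\spn b_n=M_n$, where $n\geq1$. Then
$\spn{b'}_{n-1}=M_{n-1}$ for some $b'\sim b$.
\end{lemma}
\begin{proof}
Put $N=M_{n-1}$ and $x=x_n$. By Lemma~\ref{lem:moves}(ii) we may assume that
$b=(c,d)$ with $c\subseteq N$ and $\spn d\cap N=0$. Let
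\[
W=\spn c_{n-1}\subseteq N\cap cL\qquad\text{and}\qquad V=W\oplus\spn d .
\]
As $V\cap N=W$, the subspace $V$ is $(n-1)$-closed. Some step of level $n$
starts in $V$: otherwise $V$ would be $n$-closed, hence equal to $M_n$, and
$(a_n,x)$ would be such a step. By Lemma~\ref{lem:filt}(ii), this gives rows
$a\subseteq N$ and $z=ax$, one of which lies in $V$, such that $z$ is congruent
modulo $N$ to a nonzero multiple of $z_n$. In particular $M_n=N\oplus\spn z$.
We now find a row $d'\subseteq N$ such that
\begin{equation}\label{eq:goal}
b\sim(c,d'),\qquad a\subseteq W+\spn{d'},\qquad d\subseteq W+\spn{d'}+\spn z .
\end{equation}

\emph{Case 1: $a\subseteq V$.} Then $a\subseteq W$, so $z=ax\subseteq cL$. Let
$d'$ be the projection of $d$ to $N$ along $\spn z$. Then $d'-d\subseteq cL$,
and \eqref{eq:goal} follows from Lemma~\ref{lem:moves}(i).

\emph{Case 2: $z\subseteq V$.} Let $\tilde z$ be the projection of $z$ to
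$\spn d$ along $W$. It is a basis of $M_n$ modulo $N$, and $\spn d$ embeds in
$M_n/N$, so it is a basis of $\spn d$. Using Lemma~\ref{lem:moves}(ii), then
Lemma~\ref{lem:moves}(i), and then the matrix $\diag(I,x^*)$, we get
\[
(c,d)\sim(c,\tilde z)\sim(c,z)\sim(c,a).
\]
So \eqref{eq:goal} holds with $d'=a$.

In both cases put $b'=(c,d')$, $W'=\spn{b'}_{n-1}\subseteq N$ and
$V'=W'\oplus\spn z$. By \eqref{eq:goal}, $V'$ contains $a$, $z$ and $b$. We
claim that $V'$ is $n$-closed. Let $(u,y)$ be a step of level at most $n$ with
$u\subseteq V'$. If its level is $n$, then by Lemma~\ref{lem:filt}(ii) we can
lower the level by subtracting from $u$ a scalar multiple of $a$ (if $y=x$) or
of $z$ (if $y=x^*$). This changes $u$ and $uy$ by rows in $V'$. So we may
assume that the level is less than $n$. Then $u\subseteq V'\cap N=W'$, whence
$uy\subseteq W'$. This proves the claim. It follows that $V'=M_n$, and so
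$W'=V'\cap N=N$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.10]{Pr2}}]\label{thm:hyper}
For every finite hypergraph $H$, the sets $\Ee_\sigma(L(H))$,
$\Ef_{\sigma\times\tau}(L(H))$ and $\Pe_{\sigma\times\tau}(K)$, where
$\sigma,\tau\in\Es$, generate the groupoid $\Ge(L(H))$.
\end{theorem}
\begin{proof}
Let $b$ be a pseudo-basis of $M=L^\sigma$. The subspaces $\spn b_n$ increase
with $n$, and every step starting in their union ends there. The union is
therefore a submodule containing $b$, so it is $M$. Choose $n$ with
$\e\subseteq\spn b_n$ and $b\subseteq M_n=\spn\e_n$. Then $\spn b_n=M_n$.
Applying Lemma~\ref{lem:descent} $n$ times, we obtain $b'\sim b$ with
$\spn{b'}=M_0$. Now $b'\sim\e$ by Lemma~\ref{lem:moves}(ii), and
Remark~\ref{rem:reduce} completes the proof.
\end{proof}

\section{Applications to directed graphs}

\begin{definition}
Let $E=(E^0,E^1,r,s)$ be a finite directed graph and $K$ a field. A vertex is
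\emph{regular} if it emits an edge. The \emph{Leavitt path algebra} $L(E)$ is
the $K$-algebra generated by orthogonal idempotents $v\in E^0$ with sum $1$ and
elements $f\in s(f)L(E)r(f)$ and $f^*\in r(f)L(E)s(f)$ for $f\in E^1$, subject
to
\[
f^*g=\delta_{fg}r(f)\quad(f,g\in E^1),\qquad
\sum_{s(f)=v}ff^*=v\quad(v\text{ regular}).
\]
For each regular $v$, list the edges leaving $v$ as a row
$h_v=(f_1,\dots,f_m)$, and let $h_v^*$ be the column $(f_1^*,\dots,f_m^*)^T$.
The set $\Ef_{\sigma\times\tau}(L(E))$ consists of the block-diagonal matrices
in $\GL_{\sigma\times\tau}(L(E))$ with blocks of the form $(v)$, $h_v$ or
$h_v^*$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.13]{Pr2}}]\label{thm:graph}
For every finite graph $E$, the sets $\Ee_\sigma(L(E))$,
$\Ef_{\sigma\times\tau}(L(E))$ and $\Pe_{\sigma\times\tau}(K)$, where
$\sigma,\tau\in\Es$, generate the groupoid $\Ge(L(E))$.
\end{theorem}
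\begin{proof}
Let $H$ have the vertices of $E$ and a hyperedge $h_v$ for each regular $v$,
with $s(h_v)=(v)$ and $r(h_v)=(r(f_1),\dots,r(f_m))$. The relation $f^*g=0$ is
automatic when $s(f)\neq s(g)$. The other relations displayed above say that
$h_v^*h_v=I_{r(h_v)}$ and $h_vh_v^*=I_{s(h_v)}$. Thus $L(E)=L(H)$, and
Theorem~\ref{thm:hyper} applies.
\end{proof}

\begin{example}
Let $E$ have one vertex and two edges $f$ and $g$, and let $M=L(E)$. In the
proof of Lemma~\ref{lem:filt}, the minimality of $j$ may be ignored for
finitely many choices. So we may begin with
\[
M_0=\spn1,\qquad M_1=\spn{1,f,g},\qquad M_2=\spn{1,f,g,f^2,fg}.
\]
The pseudo-basis $b=(f,\,g+f^2)$ satisfies $\spn b_2=M_2$. Case 1 of
Lemma~\ref{lem:descent}, with $a=(f)$, turns it into $(f,g)$. Case 2, with
$a=(1)$, then turns $(f,g)$ into $(1)$.
\end{example}

If $\sigma$ lists each vertex $n$ times, then $L^\sigma\cong L^n$ and so
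$\GL_\sigma(L)\cong\GL_n(L)$. The next statement therefore covers the usual
general linear groups.

\begin{corollary}[{\cite[Corollaries 4.18 and 5.14]{Pr2}}]
Let $L$ be $L(E)$ or $L(H)$, and let $\mathbf{FP}$ be the subgroupoid generated
by all $\Ef_{\sigma\times\tau}(L)$ and $\Pe_{\sigma\times\tau}(K)$. Every
$A\in\GL_\sigma(L)$ equals $BC$, where $C\in\mathbf{FP}\cap\GL_\sigma(L)$ and
$B$ is a product of conjugates of elementary matrices by members of
$\mathbf{FP}$.
\end{corollary}
\begin{proof}
Write $A$ as a product of generators. Move each factor $T\in\mathbf{FP}$ to the
right, using $TY=(TYT^{-1})T$.
\end{proof}

\section{Applications of the method to free products}

Let $R_0$ be a finite product of skew fields and $\I$ the set of identity
elements of the factors. Let $R_\lambda$ $(\lambda\in\Lambda)$ be rings
containing $R_0$ as a unital subring, and let $R$ be their coproduct over
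$R_0$. In this section $\spn b$ means $bR_0$.

\begin{definition}
Let $\mu\in\Lambda\cup\{0\}$, and let the row $\iota$ list the members of $\I$.
A \emph{$\mu$-based transvection} is a matrix $I_\sigma+ABC$ with
$A\in\Mat_{\sigma\times\iota}(R_\mu)$, $B\in\Mat_{\iota\times\iota}(R)$,
$C\in\Mat_{\iota\times\sigma}(R_\mu)$ and $CA=0$. \emph{Condition (P)} requires,
for every $\mu$ and all $R_\mu$-modules $P$ and $Q$, that $P$ has a
pseudo-basis whenever $Q$ and $P\oplus Q$ do.
\end{definition}

Suppose that $\xi\in R_\mu^\sigma$ is a column, that $\eta$ is a row with
$\eta_i\in R_\mu\sigma_i$, and that $\eta\xi=0$. Then $I_\sigma+\xi r\eta$ is a
$\mu$-based transvection for every $r\in R$: take $A=\xi\iota$,
$B=\iota^Tr\iota$ and $C=\iota^T\eta$. In particular, elementary matrices are
$0$-based transvections.

\begin{lemma}\label{lem:filt2}
In $M=R^\sigma$ there are elements $a_\alpha\in M\epsilon_\alpha$, indexed by
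the nonzero ordinals below some bound and labelled by $\epsilon_\alpha\in\I$
and $\lambda_\alpha\in\Lambda$, with the following properties. Put
$M_\alpha=\spn\e+\sum_{0<\beta\leq\alpha}a_\beta R_{\lambda_\beta}$ and
$M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta$.
\begin{enumerate}[(i)]
\item $a_\alpha R_{\lambda_\alpha}\cap M_{<\alpha}=a_\alpha R_0$.
\item For each $\lambda\in\Lambda$, every $u\in M$ is uniquely a finite sum
$\sum_{\lambda_\alpha=\lambda}a_\alpha r_\alpha$ with
$r_\alpha\in\epsilon_\alpha R_\lambda$.
\end{enumerate}
Moreover, the maps $R_\mu\to R$ are injective.
\end{lemma}
\begin{proof}
We again construct $M$, starting from the $R_0$-module $M_0=R_0^\sigma$. Before
stage $\alpha$, the $R_0$-module $M_{<\alpha}$ contains for each $\lambda$ an
$R_\lambda$-module
$D_\lambda=\bigoplus_{\beta<\alpha,\,\lambda_\beta=\lambda}a_\beta R_\lambda$.
Choose $\lambda=\lambda_\alpha$ and
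$a_\alpha\in M_{<\alpha}\epsilon_\alpha\setminus D_\lambda$. Form $M_\alpha$ by
gluing a copy $a_\alpha R_\lambda$ of $\epsilon_\alpha R_\lambda$ to
$M_{<\alpha}$ along $\epsilon_\alpha R_0\cong a_\alpha R_0$. As $a_\alpha R_0$
is simple, the sum $D_\lambda+a_\alpha R_\lambda$ is direct.

Make these choices in rounds $1,2,\dots$. In each round, run through a
well-ordering of the pairs $(a,\lambda)$ such that $a$ is present at the start
of the round and $a=a\epsilon$ for some $\epsilon\in\I$, skipping a pair if
already $a\in D_\lambda$. In the end every $D_\lambda$ equals the union $M$.
These $R_\lambda$-module structures agree on $R_0$, so $M$ is an $R$-module,
generated by $\e$ and satisfying (i) and (ii). The recursion
$\psi(a_\alpha r)=\psi(a_\alpha)r$ $(r\in R_{\lambda_\alpha})$ extends the
natural map $M_0\to R^\sigma$ to $M$. By (ii), $\psi$ is linear over every
$R_\lambda$, hence over $R$. It is a left inverse of the surjection
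$R^\sigma\to M$, so $M\cong R^\sigma$.

Finally, take $\sigma=(\epsilon)$ and begin with the pair $(\epsilon,\lambda)$.
This shows that $\epsilon R_0$ and $\epsilon R_\lambda$ embed in $\epsilon R$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{Pr2}}]\label{thm:free}
Under Condition (P), the sets $\GL_{\sigma\times\tau}(R_\mu)$ and the
$\mu$-based transvections, where $\mu\in\Lambda\cup\{0\}$ and
$\sigma,\tau\in\Es$, generate $\Ge(R)$.
\end{theorem}
\begin{proof}
Let $\sim$ refer to the subgroupoid they generate, and let $b$ be a
pseudo-basis of $M=R^\sigma$. A \emph{step} is now a pair
$(u,\lambda)\in M\times\Lambda$. Its \emph{level} is the largest $\alpha$ with
$r_\alpha\neq0$ in Lemma~\ref{lem:filt2}(ii), or $0$ if $u=0$. An
$R_0$-submodule $V$ is \emph{$\alpha$-closed} if $uR_\lambda\subseteq V$ for
every step $(u,\lambda)$ of level at most $\alpha$ with $u\in V$. Let
$\spn Y_\alpha$ be the smallest $\alpha$-closed $R_0$-submodule containing $Y$.
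Then $\spn\e_\alpha=M_\alpha$, and as in the proof of Theorem~\ref{thm:hyper}
we have $\spn b_\alpha=M_\alpha$ for some $\alpha$. We show $b\sim\e$ by
induction on $\alpha$. If $\alpha=0$, then $b$ and $\e$ differ by an invertible
matrix over $R_0$.

Let $\alpha>0$. Put $\lambda=\lambda_\alpha$, $\epsilon=\epsilon_\alpha$,
$N=M_{<\alpha}$ and $\overline Y=\bigcup_{\beta<\alpha}\spn Y_\beta$. It is
enough to find $b'\sim b$ with $\overline{b'}=N$, because the rows $b'$ and
$\e$ are finite, so that then $\spn{b'}_\beta=M_\beta$ for some $\beta<\alpha$.

\medskip\noindent
\textbf{Part I. A sufficient condition.}
Let $D=\bigoplus_{\beta\leq\alpha,\,\lambda_\beta=\lambda}a_\beta R_\lambda$,
and let $\phi:D\to\epsilon R_\lambda$ be the $R_\lambda$-linear map that reads
off the coefficient of $a_\alpha$. By Lemma~\ref{lem:filt2}(i),
$D\cap N=\phi^{-1}(\epsilon R_0)$. Call $a\in D\epsilon$ a \emph{pivot} if
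$\phi(a)=\epsilon$. A pivot satisfies $N+aR_\lambda=M_\alpha$ and
$N\cap aR_\lambda=aR_0$. Since $\epsilon R_0$ is a skew field, every
$u\in D\cap N$ with $\phi(u)\neq0$ has a pivot in $uR_0$. We use the following
observation.
\begin{itemize}
\item[$(*)$] Let $V$ be an $R_0$-submodule with $\overline{V\cap N}=V\cap N$.
If $\phi(V\cap D)=\phi(Q)$ for some $R_\lambda$-submodule $Q\subseteq V\cap D$,
then $V$ is $\alpha$-closed.
\end{itemize}
Indeed, steps of level less than $\alpha$ lie in $N$, and a step $(u,\lambda)$
of level $\alpha$ with $u\in V$ can be lowered by subtracting an element of $Q$
from $u$.

It now suffices to find $b'\sim b$ and a pivot $a$ such that
\begin{equation}\label{eq:goal2}
b'\subseteq N,\qquad a\in\overline{b'},\qquad
b\subseteq\overline{b'}+aR_\lambda .
\end{equation}
For then $V'=\overline{b'}+aR_\lambda$ meets $N$ in $\overline{b'}$ and is
$\alpha$-closed by $(*)$ with $Q=aR_\lambda$. Hence $V'=M_\alpha$ and
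$\overline{b'}=N$.

\medskip\noindent
\textbf{Part II. Construction of $b'$.}
Among the pseudo-bases $(p,q)\sim b$ with $p\subseteq D$ and
$\spn{p,q}_\alpha=M_\alpha$, choose one with $q$ as short as possible, and
rename it $b$. Put $P=pR_\lambda$ and $P_0=P\cap\ker\phi$. Changing $q$ by an
invertible matrix over $R_0$, or by adding a row in $P$, preserves its length
and $\spn b_\alpha$. So we may assume that $q=(c,d)$ with $c\subseteq N$ and
$\spn d\cap(N+P)=0$.

\emph{Case 1: $P$ contains a pivot $a$.} Then $N+P=M_\alpha$, so $d$ is empty.
Moreover $P=P_0\oplus aR_\lambda$, so by Condition (P) the $R_\lambda$-module
$P_0$ has a pseudo-basis $p'$. The row $b'=(p',a,c)$ differs from $b$ by an
invertible matrix over $R_\lambda$. It satisfies \eqref{eq:goal2}, because
$P_0=p'R_\lambda\subseteq\overline{b'}$.

\emph{Case 2: $P$ contains no pivot.} Then $P\cap N=P_0$. Put
\[
W=\overline{P_0+\spn c}\subseteq N\cap(P_0R+cR),\qquad V=W+P+\spn d,
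\]
so that $V\cap N=W$. If $\phi(V\cap D)=\phi(P)$, then $V=M_\alpha$ by $(*)$, so
$\epsilon\in\phi(P)$ and $P$ contains a pivot. Hence there is $u\in V\cap D$
with $\phi(u)\notin\phi(P)$. After subtracting an element of $P$ and
multiplying by a suitable $\epsilon'\in\I$, we have $u=w+\delta$ with
$w\in W\epsilon'$ and $\delta\in\spn d\epsilon'$.

Suppose that $\delta\neq0$, and extend it to a pseudo-basis $(\delta,d_1)$ of
the $R_0$-module $\spn d$. Since $w\in(p,c)R$, we have $b\sim(p,u,c,d_1)$. The
module $\spn{p,u,c,d_1}_\alpha$ contains $P$, $W$ and $\delta$, hence $b$, so
it equals $M_\alpha$. As $(p,u)\subseteq D$, this contradicts the choice of
$q$. Thus $u\in W$, and $W$ contains a pivot $a$.

Let $\eta$ be the row $\phi(p)$ and put $p'=p-a\eta\subseteq\ker\phi$. Choose
$d'\subseteq N$ of the same signature as $d$ with $d-d'\subseteq aR_\lambda$,
and let $b'=(p',c,d')$. For a column $\xi$ over $R_\lambda$ we have
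$p\xi\in P_0$ if and only if $\eta\xi=0$, and then $p\xi=p'\xi$. So
$P_0\subseteq p'R_\lambda\subseteq\overline{b'}$, whence
$a\in W\subseteq\overline{b'}$. This gives \eqref{eq:goal2}.

It remains to check that $b\sim b'$. Since $a\in P_0R+cR$, we can write
$a=\sum_tp\xi_tr_t+c_0$, where the $\xi_t$ are columns over $R_\lambda$ with
$\eta\xi_t=0$, and $r_t\in R$, $c_0\in cR$. Then
\[
(p,c,d)\sim(p,c,d')\sim
\Bigl(p-\sum_tp\xi_tr_t\eta,\ c,\ d'\Bigr)\sim(p',c,d').
\]
The first and last equivalences come from Lemma~\ref{lem:moves}(i). The middle
one is given by the product $\prod_t(I-\xi_tr_t\eta)=I-\sum_t\xi_tr_t\eta$ of
$\lambda$-based transvections, with $\xi_t$ and $\eta$ padded by zeros.
\end{proof}

\end{document}
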